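\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\w}{\mathrm w}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[A wave packet proof of the long time trace formula]{A wave packet proof of the long time Gutzwiller trace formula near Anosov energy levels}
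\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an elliptic semiclassical operator on a closed manifold whose Hamiltonian flow is Anosov on an energy shell. Perturb its symbol by a term of size $h^\alpha$ that varies on the scale $h^\beta$, where $0\le2\beta<\alpha\le1$. Moy recently showed that the perturbed operator obeys a Gutzwiller trace formula up to times $\mathfrak c|\log h|$.

We give a short proof of this theorem, including the Maslov indices and the complete expansions of the Weyl term and of the oscillating term. We write the trace as an integral over wave packets, and propagate all the packets close to a periodic orbit along that single orbit. The leading contribution is then an explicit integral, which is computed by Fourier inversion. The proof uses neither Fourier integral operators nor stationary phase.
\end{abstract}

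\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Counting eigenvalues of chaotic systems}
The eigenvalues of a semiclassical operator $P_h$ in a window of width $h/L$ around an energy $E$ are counted by $\Tr f(L(P_h-E)/h)$. When $\widehat f$ is supported in $[-1,1]$, the trace formula expresses this quantity through the classical periodic orbits of period at most $L$. The random matrix statistics predicted for chaotic systems \cite{BGS84,Ber85} concern large $L$, so one needs a formula in which $L$ may grow as $h\to0$. Moy \cite{Moy26a} obtained such a formula for $L\le\mathfrak c|\log h|$, uniformly over a class of small, rapidly varying perturbations, and applied it to random operators in \cite{Moy26b}. Our purpose is to simplify its proof.

\subsection{Earlier proofs of the trace formula}
For fixed $L$, Gutzwiller's formula \cite{Gut71} and its analogues for the Laplacian have many rigorous proofs, among them \cite{CdV73,Cha74,DG75,Mei92,SZ02}. Logarithmic times were reached in other settings by Jakobson--Polterovich--Toth \cite{JPT07}, Faure \cite{Fau07} and Schenck \cite{Sch19}. For the theorem below, the only proof we know is that of \cite{Moy26a}. It composes $\cO(|\log h|)$ Fourier integral operators with $h$-dependent phases, bounds all derivatives of the resulting phase and amplitude, and concludes by a quantitative stationary phase lemma.

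Our argument descends from the coherent state proof of Combescure--Ralston--Robert \cite{CRR99}, which treats fixed times and regular symbols on $\R^d$. From it we take the decomposition of the trace and the parity argument that removes half-integer powers of $h$. In \cite{CRR99} each state follows its own trajectory, and the trace is evaluated by complex stationary phase in $3d+1$ variables. For long times this would again require bounds on high derivatives of the flow. We regard instead a packet near a periodic orbit as a packet centered \emph{on} the orbit, with a translated profile. Linearizing about the periodic point, and separating the flow direction from the transverse ones, is the idea of the formal derivation of Mehlig--Wilkinson \cite{MW01}. A related rescaling appears in Zelditch's work on wave invariants \cite{Zel98}. We use packets with arbitrary Schwartz profiles, as in Paul--Uribe \cite{PU96}, and propagate them by the method of Hagedorn \cite{Hag80} and Combescure--Robert \cite{CR97}.

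\subsection{Main result}
Let $M$ be a closed orientable Riemannian manifold of dimension $d$. The symbol classes $S^m_\beta$ and the Weyl quantization $\Op_h^M$ are recalled in Appendix \ref{app}. The hypotheses are those of \cite{Moy26a}.

\begin{assum}\label{as1}
The symbol $p_0\in S^m(T^*M)$, $m>0$, is real, elliptic and independent of $h$, and $E$ is a regular value of $p_0$. The Hamiltonian flow $\Phi_0^t$ is Anosov on $\Sigma_E=p_0^{-1}(E)$. Thus $T\Sigma_E=\R H_{p_0}\oplus E^s\oplus E^u$, where $E^s$ and $E^u$ are continuous invariant bundles, uniformly exponentially contracted as $t\to+\infty$ and $t\to-\infty$ respectively.
\end{assum}

\begin{assum}\label{as2}
We have $0\le2\beta<\alpha\le1$ and
\[P_{h,\delta}=\Op_h^M(p_\delta+r_\delta),\qquad 0\le\delta\le h^\alpha.\]
The symbols $p_\delta$ and $r_\delta$ are real, and $(p_\delta)$ is a continuous deformation of $p_0$. Each derivative $\partial_\delta^np_\delta$, $n\ge1$, is bounded in $S^m_\beta$, and so is $h^{2\beta-2}r_\delta$.
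\end{assum}

By a periodic orbit $\gamma$ we mean a closed trajectory together with a period $T_\gamma$, which is any positive or negative multiple of the primitive period $T_\gamma^\#>0$. We write $S(\gamma)=\int_\gamma\xi\,\dd x$ for its action, $P_\gamma$ for its linearized Poincar\'e map and $\mathfrak m_\gamma$ for its Maslov index (\S\ref{ss:maslov}), all computed as time runs from $0$ to $T_\gamma$. The periodic orbits of $\Phi_0^t$ in $\Sigma_E$ form the set $\mathcal P_E$.

\begin{thm}[Moy's long time trace formula]\label{thm}
Under Assumptions \ref{as1} and \ref{as2}, let $0<\varepsilon<\alpha-2\beta$ and $n_0=2d+\lceil d/m\rceil$. There is $\mathfrak c>0$, depending only on $\alpha,\beta,\varepsilon$ and the unperturbed system, with the following property. If $h$ is small, $\delta\in[0,h^\alpha]$, $1\le L\le\mathfrak c|\log h|$, and $\widehat f$ is smooth and supported in $[-1,1]$, then
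\[\Tr f\Big(\frac Lh(P_{h,\delta}-E)\Big)=N_{\rm Weyl}+N_{\rm osc},\]
where, for every $N\ge0$,
\begin{align}
N_{\rm Weyl}&=\frac1{(2\pi h)^{d-1}L}\sum_{k\le N}\frac{\mu_{k,\delta}}{L^k}\widehat f^{(k)}(0)+\cO\big(h^{N(1-\beta)-d}\|\widehat f\|_{C^{N+1}}\big),\label{eq:weyl}\\
N_{\rm osc}&=\frac1L\sum_{\gamma\in\mathcal P_E}T_\gamma^\#\frac{\ee^{\ii(\frac1hS(\gamma_\delta)-\frac\pi2\mathfrak m_\gamma)}}{|\det(I-P_\gamma)|^{1/2}}\widehat f\Big(\frac{T_\gamma}L\Big)+\cO\big(h^\varepsilon\|\widehat f\|_{C^{n_0+2}}\big).\label{eq:osc}
\end{align}
Moreover:
\begin{itemize}
\item The coefficients $\mu_{k,\delta}$ do not depend on $f$ or $L$, and
\[|\mu_{k,\delta}|\lesssim h^{k-\beta(k-1)_+}\le h^{\lfloor\frac{k+1}2\rfloor}.\]
\item The orbits $\gamma_\delta\subset p_\delta^{-1}(E)$ are periodic for the flow $\Phi^t_\delta$ of $p_\delta$, and form a continuous deformation of $\gamma_0=\gamma$.
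\item The oscillating term has a complete expansion: for every $n\ge1$,
\begin{equation}\label{eq:full}
N_{\rm osc}=\sum_{|T_\gamma|\le L+1}\ee^{\frac\ii hS(\gamma_\delta)}\sum_{k<n}\sum_{l\le2k}\frac{h^kA_{\gamma,k,l}}{L^{l+1}}\widehat f^{(l)}\Big(\frac{T_{\gamma_\delta}}L\Big)+\cO\big(h^{n\varepsilon}\|\widehat f\|_{C^{n_0+2n}}\big).
\end{equation}
The coefficients $A_{\gamma,k,l}$ depend on $h$ and $\delta$ but not on $f$ or $L$, and are computed from the Taylor series of the symbol along $\gamma_\delta$. For $k\ge1$ they satisfy $\sum_{|T_\gamma|\le L+1}h^k|A_{\gamma,k,l}|\lesssim h^{k\varepsilon}$.
\end{itemize}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{Moy26a}. Let us compare the two statements.
\begin{itemize}
\item The remainder in \eqref{eq:weyl} and the bound on $\mu_{k,\delta}$ are slightly sharper here, and \eqref{eq:full} spells out the expansion asserted there.
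\item The remainders there are printed with norms of $f$. We read them as norms of $\widehat f$, as in \cite[Proposition 5.1]{Moy26a}, and we let the number of derivatives depend on $m$ when $m<1$. Both conventions are forced. Indeed, fix $h$ and take $f=f_0(\cdot-R)$ with $f_0\ge0$ nonzero. By Weyl's law, the trace is at least of order $|R|^{d/m-1}$ along a sequence $|R|\to\infty$.
\item We construct $\gamma_\delta$ for $|T_\gamma|\le L+1$. Longer orbits do not enter the formula. They persist too, by the structural stability of Anosov flows under $C^1$-small perturbations \cite[\S18.2]{KH95}.
\end{itemize}
\end{rem}

\subsection{Organization of the paper}
In \S\ref{s:energy} we write the trace as an integral over time and phase space, and localize it in energy. In \S\ref{s:dyn}, one application of the inverse function theorem gives all that we need about periodic orbits. It uses only first derivatives of the perturbed flow, and no derivative in $\delta$. In \S\ref{s:prop} we propagate wave packets by the formulas of Taylor and Duhamel. We work in a chart that moves with the packet, so there are no parametrices to compose and no caustics.

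The Weyl term is treated in \S\ref{s:short} and the oscillating term in \S\ref{s:long}. The final section \S\ref{s:meta} evaluates the model integral which gives the amplitude and the Maslov factor. The appendix states the standard pseudodifferential facts that we quote. No result of \cite{Moy26a} is used.

\subsection{Notations and conventions}\label{ss:not}
We write $k_+=\max(k,0)$, $D=-\ii\partial$ and $f(\lambda)=\int\ee^{-\ii t\lambda}\widehat f(t)\,\dd t$. This is the sign with which the trace is computed in \cite[\S\S5--6]{Moy26a}. Subtracting a constant, we assume $E=0$. We abbreviate $P=P_{h,\delta}$, $p=p_\delta$, $\Phi^t=\Phi^t_\delta$, $U(t)=\ee^{-\ii tP/h}$, and set
\[\sigma=\alpha-2\beta,\qquad\nu=h^{1/2-\beta}\le h^{\sigma/2},\qquad\Lambda=h^{-\mathfrak c}\ge\ee^L.\]
Since $p-p_0\in h^\alpha S^m_\beta$, we have
\begin{equation}\label{eq:symb}
|\partial^k(p-p_0)|\lesssim h^\sigma\langle\xi\rangle^m\quad(k\le2),\qquad|\partial^kp|\lesssim h^{-\beta(k-2)_+}\langle\xi\rangle^m\quad(k\ge0).
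\end{equation}

Constants implied by $\lesssim$ and $\cO$ are independent of $h,\delta,L,f$ and of the orbit. Exponents denoted by $C$ may change from line to line, but they depend only on the unperturbed system. In particular they depend neither on $\mathfrak c$ nor on the order of an expansion. Finitely many of them occur, and $\mathfrak c$ is chosen last, so that each $C\mathfrak c$ is a small fraction of $\sigma-\varepsilon$. Note that $\cO(\Lambda^{-\infty})=\cO(h^\infty)$.

Points of $\R^{2d}$ are written $z=(y,\eta)$, and $a^\w$ is the Weyl quantization of $a(z)$ with $h=1$. The phase space translations are
\[\cT_{(y_0,\eta_0)}u(y)=\ee^{\ii\eta_0\cdot(y-y_0/2)}u(y-y_0).\]
They satisfy $\cT_z^{-1}a^\w\cT_z=a(\cdot+z)^\w$. If $\ell$ is a linear form with Hamiltonian vector $H$, then $\ee^{-\ii\tau\ell^\w}=\cT_{\tau H}$. Let $\|u\|_n=\sum_{|a|+|b|\le n}\|y^aD^bu\|_{L^2}$. Commuting $\cT_z$ with $y$ and $D$ gives
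\begin{equation}\label{eq:overlap}
\|\cT_zu\|_n\lesssim\langle z\rangle^n\|u\|_n,\qquad|\langle\cT_zu,v\rangle|\lesssim\langle z\rangle^{-n}\|u\|_n\|v\|_n.
\end{equation}

We call $u\in\mathcal S(\R^d)$ \emph{tame} if $\|u\|_n\lesssim\Lambda^{C(n+1)}$ for all $n$. A polynomial has \emph{type $k$} if it has degree at most $3k$, the parity of $k$, and coefficients $\cO(\Lambda^{Ck})$. Types add under composition of Weyl quantizations. If $u$ is tame and $b_k$ has type $k$, then $\|b_k^\w u\|_n\lesssim\Lambda^{C(k+n+1)}$. Hence $\sum_{k<N}\nu^kb_k^\w u$ is tame, with an exponent independent of $N$.

\section{Wave packets and energy localization}\label{s:energy}

\subsection{Wave packets}
We identify functions on $M$ with half-densities, so that charts act isometrically on $L^2$. A \emph{chart centered at $x$} is an orientation preserving embedding $\kappa:B(0,r_0)\to M$ with $\kappa(0)=x$. The radius $r_0$ is small and fixed. All the centered charts that we use, and their inverses, will be uniformly bounded in $C^\infty$.

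Fix $\chi\in C_c^\infty(B(0,r_0/2))$ equal to $1$ near $0$. If $\rho\in T_x^*M$ has coordinates $(0,\xi)$ in the chart $\kappa$, the packet with center $\rho$ and profile $u$ is
\[W_\rho u=\kappa_*\big[\chi(y)\,h^{-d/4}\ee^{\ii\xi\cdot y/h}u(y/\sqrt h)\big].\]
For tame $u$, the cutoff $\chi$ only changes the bracket by $\cO(h^\infty)$ in $\mathcal S$.

Fix a finite oriented atlas and a subordinate partition of unity $\sum\chi_j=1$. Let $V_j$ be a neighborhood of $\supp\chi_j$ that is relatively compact in the $j$-th chart. Unless we say otherwise, $\kappa$ is a translate of the $j$-th chart, for some $j$ with $x\in V_j$. In that chart, up to the cutoff $\chi$,
\begin{equation}\label{eq:recenter}
W_{\rho+\sqrt hz}\,u=c\,W_\rho\cT_zu,\qquad|c|=1.
\end{equation}

In any centered chart, $P$ has a real Weyl symbol $p+hr$ with $r\in h^\sigma S^m_\beta$, see \eqref{eq:chart}.

\begin{lem}\label{lem:taylor}
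Let $\rho$ lie in a fixed compact set, let $u$ be tame and put $a(z)=(p+hr)(\rho+\sqrt hz)$. Then $PW_\rho u=W_\rho a^\w u+\cO(h^\infty)_{C^\infty}$, and for $N\ge1$,
\begin{equation}\label{eq:taylor}
a^\w u=\Big(p(\rho)+\sqrt h\,\ell^\w+h\sum_{k<N}\nu^kq_k^\w\Big)u+\cO(h\nu^N\Lambda^{CN})_{L^2}.
\end{equation}
Here $\ell=\dd p(\rho)$ and
\[q_k(z)=h^{\beta k}\Big(\frac{(z\cdot\partial)^{k+2}p(\rho)}{(k+2)!}+\frac{(z\cdot\partial)^kr(\rho)}{k!}\Big).\]
The $q_k$ have bounded coefficients. In particular $q_k$ has type $k$ for $k\ge1$, while $q_0$ is a real quadratic form plus a real constant of size $\cO(h^\sigma)$.
\end{lem}

\begin{proof}
On $\R^d$ and without cutoffs, the first identity is exact, by a change of variables in the Weyl quantization. The cutoffs cost $\cO(h^\infty)$, because $P$ is pseudolocal and both $u$ and $a^\w u$ are tame. Next, \eqref{eq:taylor} is the Taylor expansion of $a$ at $0$. By \eqref{eq:symb}, the remainder and all its derivatives are $\cO(h\nu^N\langle z\rangle^{N+2+m})$, and \eqref{eq:CV} applies.
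\end{proof}

\subsection{The trace as an integral}
Fix an even function $\phi\in C_c^\infty(\R^d)$ with $\|\phi\|_{L^2}=1$. In the $j$-th chart, put $\phi_\rho=W_\rho\phi$ and
\[K_j(t,\rho)=\langle U(t)\phi_\rho,\chi_j\phi_\rho\rangle.\]
This vanishes unless the base point of $\rho$ is within $\cO(\sqrt h)$ of $\supp\chi_j$. So $K=\sum_jK_j$ is a bounded function on $\R\times T^*M$. Fourier inversion in $\xi$ gives $\chi_jv=(2\pi h)^{-d}\int\langle v,\chi_j\phi_\rho\rangle\phi_\rho\,\dd\rho$. Therefore, for $g\in C_c^\infty(\R)$,
\begin{equation}\label{eq:trace}
\Tr\int g(t)U(t)\,\dd t=(2\pi h)^{-d}\int_{T^*M}\Big(\int g(t)K(t,\rho)\,\dd t\Big)\dd\rho.
\end{equation}

\begin{prop}\label{prop:energy}
If $g$ is supported in $[-L,L]$ and $n>d/m$ is an integer, then
\[\int_{|p(\rho)|>\sqrt h\Lambda}\Big|\int g(t)K(t,\rho)\,\dd t\Big|\,\dd\rho\lesssim h^{n/2}L\|g\|_{C^n}.\]
\end{prop}

\begin{proof}
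By the spectral theorem, $|\int gK_j\,\dd t|\lesssim L\|g\|_{C^n}\|\langle P/h\rangle^{-n}\phi_\rho\|$.

\textbf{1.} Suppose that $|\xi|$ is large, and write $I=P^nQ+B$ as in \eqref{eq:param}. The semiclassical Fourier transform of $\phi_\rho$ is a fixed Schwartz function, rescaled by $\sqrt h$ and centered at $\xi$. Hence $\|Q\phi_\rho\|\lesssim\langle\xi\rangle^{-mn}$ and $\|B\phi_\rho\|=\cO(h^\infty\langle\xi\rangle^{-\infty})$. This gives $\|\langle P/h\rangle^{-n}\phi_\rho\|\lesssim h^n\langle\xi\rangle^{-mn}$, which is integrable.

\textbf{2.} Suppose that $\xi$ is bounded. All derivatives of $h^{-1/2}(a-p(\rho))$ are $\cO(\langle z\rangle^{m+1})$. By Lemma \ref{lem:taylor} and \eqref{eq:CV}, $\|(P-p(\rho))^k\phi_\rho\|\lesssim h^{k/2}$ for every $k$. If $|p(\rho)|>\sqrt h\Lambda$, the spectral projection of $\phi_\rho$ onto $\{|P|\le\sqrt h\}$ is therefore $\cO(\Lambda^{-\infty})$. On the rest of the spectrum, $\langle P/h\rangle^{-n}\le h^{n/2}$.
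\end{proof}

\subsection{Splitting the trace}
Let $\cK$ be a compact neighborhood of $\Sigma_E$ on which $\dd p_0\ne0$. By \eqref{eq:symb}, we can fix $t_0\in(0,1/3)$ such that
\begin{equation}\label{eq:t0}
\dist(\Phi_\delta^t\rho,\rho)\gtrsim|t|\qquad\text{for }\rho\in\cK,\ |t|\le3t_0.
\end{equation}
We take $t_0$ so small that, during these times, trajectories starting in $\cK$ near $\supp\chi_j$ stay in $T^*V_j$.

Choose $\theta\in C_c^\infty((-2t_0,2t_0))$ equal to $1$ on $[-t_0,t_0]$, and a smooth $\psi$ supported in $\cK$ and equal to $1$ near $\Sigma_E$. From now on $g(t)=L^{-1}\widehat f(t/L)$, so that \eqref{eq:trace} computes $\Tr f(LP/h)$. We define
\[N_{\rm Weyl}=(2\pi h)^{-d}\iint\theta(t)g(t)\psi(\rho)K(t,\rho)\,\dd t\,\dd\rho,\qquad N_{\rm osc}=\Tr f(LP/h)-N_{\rm Weyl}.\]
Proposition \ref{prop:energy}, applied to $\theta g$ and $(1-\theta)g$, gives for every $n\ge1$
\begin{equation}\label{eq:Nosc}
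N_{\rm osc}=(2\pi h)^{-d}\iint_{|p(\rho)|\le\sqrt h\Lambda}(1-\theta)gK\,\dd t\,\dd\rho+\cO\big(h^n\|\widehat f\|_{C^{n_0+2n}}\big).
\end{equation}

\section{Classical dynamics}\label{s:dyn}

By \eqref{eq:symb}, the vector fields $H_{p_\delta}$ and $H_{p_0}$ are locally $\cO(h^\sigma)$-close in $C^1$. Consider $\Phi_\delta:(t,\rho)\mapsto\Phi^t_\delta\rho$ on $\{|t|\le L+3\}\times\cK$. Gr\"onwall's inequality gives, in local coordinates,
\begin{equation}\label{eq:gronwall}
\|\Phi_0\|_{C^2}\le\Lambda^C,\qquad\|\Phi_\delta-\Phi_0\|_{C^1}\le h^\sigma\Lambda^C.
\end{equation}
Set
\[\Delta_\delta(t,\rho)=\dist(\Phi^t_\delta\rho,\rho)+|p_\delta(\rho)|,\qquad Z_\delta=\{\Delta_\delta=0,\ t\ne0\}.\]
The set $Z_\delta$ is a disjoint union of circles $\{T_\gamma\}\times\gamma$, one for each periodic orbit $\gamma$ in $p_\delta^{-1}(0)$. The next lemma is a quantitative form of Anosov's closing lemma.

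\begin{lem}\label{lem:closing}
Let $\zeta_*=(t_*,\rho_*)$ satisfy $t_0\le|t_*|\le L+2$ and $\Delta_0(\zeta_*)\le h^{\sigma/4}$. There is a point $\zeta_\delta=(T,\rho)\in Z_\delta$, depending continuously on $\delta$, with the following properties.
\begin{enumerate}[\normalfont(a)]
\item $\dist(\zeta_\delta,\zeta_*)\le\Lambda^C\Delta_\delta(\zeta_*)$.
\item Every point of $Z_\delta$ within $\Lambda^{-C}$ of $\zeta_*$ equals $(T,\Phi_\delta^s\rho)$ for some $|s|\le t_0$.
\item Put $H=H_{p_\delta}(\rho)$, $\ell=\dd p_\delta(\rho)$ and $F=\dd\Phi^T_\delta(\rho)$. For all $\tau\in\R$ and $z\in T_\rho(T^*M)$,
\begin{equation}\label{eq:nondeg}
|\tau|+\dist(z,\R H)\le\Lambda^C\big(|Fz-z+\tau H|+|\ell(z)|\big).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{1.} Take flow box coordinates $(s,e,w)\in\R\times\R\times\R^{2d-2}$, of uniform size, with $s(\rho_*)=0$, $e=p_0$ and $H_{p_0}=\partial_s$. Near $\zeta_*$ define
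\[\Psi_\delta(t,\rho)=\big(s(\rho),\ p_\delta(\rho),\ w(\Phi_\delta^t\rho)-w(\rho),\ s(\Phi_\delta^t\rho)-s(\rho)\big)\in\R^{2d+1}.\]
The functions $(s,p_\delta,w)$ are also coordinates, and $p_\delta$ is conserved. So the last $2d$ components of $\Psi_\delta$ vanish exactly on $Z_\delta$.

\textbf{2.} Pick $\rho_1\in\Sigma_E$ within $\cO(h^{\sigma/4})$ of $\rho_*$, and let $\rho_2=\Phi_0^{t_*}\rho_1$. By \eqref{eq:gronwall}, $\dist(\rho_1,\rho_2)=o(1)$. In the variables $(s,e,w,t)$, the matrix $J=\dd\Psi_0(t_*,\rho_1)$ is block triangular, with diagonal blocks $1,1,A-I,1$. Here $A$ is the map induced by $\dd\Phi_0^{t_*}(\rho_1)$ on $T\Sigma_E/\R H_{p_0}$, read in the coordinates $w$.

Since the Anosov splitting is continuous, some matrix $G=I+o(1)$ carries its value at $\rho_2$ to its value at $\rho_1$. Then $GA$ preserves the stable and unstable spaces at $\rho_1$. Use an adapted norm, that is, a continuous norm in which the exponential contraction holds with constant $1$. As $|t_*|\ge t_0$, the map $GA$ contracts one of these spaces and expands the other by a definite factor. So $GA-I$ has a bounded inverse, and the same is true of $G(A-I)=GA-I+o(1)$. We conclude that $\|J^{-1}\|\le\Lambda^C$.

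\textbf{3.} By \eqref{eq:gronwall}, we have $\|J^{-1}\dd\Psi_\delta-I\|\le1/2$ on a ball of radius $\Lambda^{-C}$ around $\zeta_*$, for all $\delta$. Hence $\Psi_\delta$ is injective on this ball. By the contraction principle it has a zero $\zeta_\delta$, continuous in $\delta$, within $2|J^{-1}\Psi_\delta(\zeta_*)|$ of $\zeta_*$. This gives (a).

By injectivity, $Z_\delta$ has at most one point in the ball for each value of $s$. The trajectory through $\zeta_\delta$ supplies this point, so (b) holds on a smaller ball. Finally, neither side of \eqref{eq:nondeg} changes if we add a multiple of $H$ to $z$. We may thus assume $\dd s(z)=0$, and then (c) follows from $\|\dd\Psi_\delta(\zeta_\delta)^{-1}\|\le\Lambda^C$.
\end{proof}

\begin{prop}\label{prop:orbits}
There are at most $\Lambda^C$ orbits $\gamma\in\mathcal P_E$ with $|T_\gamma|\le L+1$. They deform continuously into distinct periodic orbits $\gamma_\delta\subset p_\delta^{-1}(0)$. These orbits and the circles $\Gamma_\gamma=\{T_{\gamma_\delta}\}\times\gamma_\delta$ have the following properties.
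\begin{enumerate}[\normalfont(i)]
\item If $t_0\le|t|\le L$ and $\Delta_\delta(t,\rho)\le h^{1/3}$, then $(t,\rho)$ is within $\Lambda^C\Delta_\delta(t,\rho)$ of some $\Gamma_\gamma$.
\item Two points of $\bigcup\Gamma_\gamma$ at distance at most $\Lambda^{-C}$ lie on the same circle, on an arc of duration at most $t_0$. The bound \eqref{eq:nondeg} holds at every point of $\Gamma_\gamma$.
\item The orbit $\gamma_\delta$ is hyperbolic and has Maslov index $\mathfrak m_\gamma$. The numbers $T_{\gamma_\delta}$, $T^\#_{\gamma_\delta}$ and $|\det(I-P_{\gamma_\delta})|^{-1/2}$ differ from their values at $\delta=0$ by $\cO(h^\sigma\Lambda^C)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{1.} By (b) with $\delta=0$, the circles $\{T_\gamma\}\times\gamma$ are $\Lambda^{-C}$-separated. A volume count bounds their number. Apply Lemma \ref{lem:closing} at a point of $\{T_\gamma\}\times\gamma$, and let $\gamma_\delta$ be the orbit through $\zeta_\delta$. By (a) and \eqref{eq:gronwall},
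\begin{equation}\label{eq:shadow}
|T_{\gamma_\delta}-T_\gamma|+\dist(\gamma_\delta(s),\gamma(s))\le h^\sigma\Lambda^C\qquad\text{for }|s|\le L+2.
\end{equation}
In particular the $\Gamma_\gamma$ are distinct. Applying the lemma at a point of $\Gamma_\gamma$, where $\zeta_\delta=\zeta_*$, gives (ii).

\textbf{2.} In case (i) we have $\Delta_0(t,\rho)\le h^{\sigma/4}$, so the lemma applies at $(t,\rho)$. The point $\zeta_0$ belongs to a circle $\{T_\gamma\}\times\gamma$ with $|T_\gamma|\le L+1$. By (a) and \eqref{eq:shadow}, $\Gamma_\gamma$ passes within $h^{\sigma/4}\Lambda^C$ of $(t,\rho)$. It therefore contains $\zeta_\delta$ by (b), and (a) gives (i).

\textbf{3.} Let $T'\le L+2$ be a positive period of one of $\gamma,\gamma_\delta$. By \eqref{eq:shadow}, the other one returns at time $T'$ within $2h^\sigma\Lambda^C$ of its starting point. By (b) and \eqref{eq:t0}, it has a period $T'+\cO(h^\sigma\Lambda^C)$. This compares the primitive periods.

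At a periodic point, $\det(\lambda-\dd\Phi^T_\delta)=(\lambda-1)^2\det(\lambda-P_{\gamma_\delta})$. So by \eqref{eq:gronwall} and \eqref{eq:shadow}, the characteristic polynomials of $P_{\gamma_\delta}$ and $P_\gamma$ differ by $\cO(h^\sigma\Lambda^C)$. The eigenvalues of $P_\gamma$ stay at a definite distance from the unit circle, so $|\det(\lambda-P_\gamma)|\gtrsim1$ for $|\lambda|=1$. This compares the determinants and shows that every $\gamma_\delta$ is hyperbolic. Its unstable space then depends continuously on $\delta$, and its Maslov index is constant.
\end{proof}

\section{Propagation of wave packets}\label{s:prop}

\subsection{Moving charts}
Let $\rho\in\cK$ and $|T|\le L+2$, and let $x(t)$ be the base point of $\Phi^t\rho$. A \emph{moving chart} is a smooth family of charts $\kappa_t$ centered at $x(t)$, for $t$ between $0$ and $T$, with $\partial_t\kappa_t$ uniformly bounded in $C^\infty$. For $|T|\le t_0$ we use translates of one chart of the atlas.

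For $|T|\ge t_0$ we can prescribe both $\kappa_0$ and $\kappa_T$. Indeed, let $e_t:\R^d\to T_{x(t)}M$ be a parallel, oriented, orthonormal frame. For $t=0$ and $t=T$, write
\[\kappa_t(y)=\exp_{x(t)}\big(e_t(A_ty+R_t(y))\big),\qquad\det A_t>0,\quad R_t(y)=\cO(|y|^2).\]
Join $A_0$ to $A_T$ in $\mathrm{GL}^+_d(\R)$ using the polar decomposition, and interpolate linearly between $R_0$ and $R_T$. If $r_0$ is small, the same formula defines a moving chart.

\subsection{Propagation up to logarithmic times}
Let $F(t)$ be the matrix of $\dd\Phi^t(\rho)$ in the charts $\kappa_0$ and $\kappa_t$, so that $\|F(t)\|\le\Lambda^C$. Let $\vartheta(t)=\int_0^t\xi\,\dd x-tp(\rho)$, the integral being taken along the trajectory.

\begin{prop}\label{prop:long}
There are polynomials $b_k$ of type $k$, with $b_0=1$, such that for tame $u$ and $N\ge1$,
\[U(T)W_\rho u=\ee^{\ii\vartheta(T)/h}\,W_{\Phi^T\rho}\,\cM\sum_{k<N}\nu^kb_k^\w u+\cO(\nu^N\Lambda^{CN})_{L^2}.\]
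The two packets are formed in the charts $\kappa_0$ and $\kappa_T$. Up to a phase factor $1+\cO(h^\sigma L)$, the operator $\cM$ is the metaplectic operator associated with the path $F(t)$, see \S\ref{ss:meta}.
\end{prop}

\begin{proof}
\textbf{1.} Let $X_t=(\dd\kappa_t)^{-1}\partial_t\kappa_t$. For a time-dependent half-density $v$, we have $\partial_t\kappa_t^*v=\kappa_t^*\partial_tv+\mathcal L_{X_t}\kappa_t^*v$. The operator $-\ii h\mathcal L_{X_t}$ has semiclassical Weyl symbol $\eta\cdot X_t(y)$. So in the moving chart, $hD_t+P$ becomes $hD_t+\Op_h^\w(\tilde p_t+hr_t)$, where
\[\tilde p_t(y,\eta)=p\circ\tilde\kappa_t(y,\eta)-\eta\cdot X_t(y),\qquad r_t\in h^\sigma S^m_\beta,\]
and $\tilde\kappa_t$ is the symplectic lift of $\kappa_t$.

The Hamiltonian $\tilde p_t$ generates the flow $\tilde\kappa_t^{-1}\circ\Phi^t\circ\tilde\kappa_0$. In these coordinates our trajectory has the form $(0,\xi_t)$. The definition of $\vartheta$ and Hamilton's equations give
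\[\tilde p_t(0,\xi_t)=-\dot\vartheta(t),\qquad\dd\tilde p_t(0,\xi_t)=-\dot\xi_t\cdot\dd y.\]
Apply Lemma \ref{lem:taylor} to $\tilde p_t+hr_t$, with $m$ replaced by $\max(m,1)$. The constant and linear terms cancel against the derivative $hD_t$ of the factor $\ee^{\ii(\vartheta(t)+\xi_t\cdot y)/h}$. Let $\mathcal W_t=\ee^{\ii\vartheta(t)/h}W_{\Phi^t\rho}$, formed in the chart $\kappa_t$. For a tame family $v(t)$ we obtain
\begin{equation}\label{eq:profile}
(hD_t+P)\mathcal W_tv=h\mathcal W_t\Big(D_t+\sum_{k<N}\nu^kq_k(t)^\w\Big)v+\cO(h\nu^N\Lambda^{CN})_{L^2}.
\end{equation}

\textbf{2.} Let $\cM(t)$ solve $(D_t+q_0(t)^\w)\cM(t)=0$ with $\cM(0)=I$. The quadratic part of $q_0$ generates the linearized flow $F(t)$, and its constant part contributes a phase factor $1+\cO(h^\sigma L)$. Set $b_0=1$ and, for $k\ge1$,
\[b_k(t)^\w=-\ii\sum_{j=1}^k\int_0^t\big(q_j(s)\circ F(s)\big)^\w\,b_{k-j}(s)^\w\,\dd s.\]
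By induction, $b_k(t)$ has type $k$. Insert the tame profile $v(t)=\cM(t)\sum_{k<N}\nu^kb_k(t)^\w u$ in \eqref{eq:profile}. By \eqref{eq:egorov}, the terms of order $\nu^k$ with $k<N$ cancel, so $(hD_t+P)\mathcal W_tv=\cO(h\nu^N\Lambda^{CN})_{L^2}$. Since $U(t)$ is unitary, Duhamel's formula gives the result, with $\cM=\cM(T)$ and $b_k=b_k(T)$.
\end{proof}

\begin{cor}\label{cor:off}
There is $C_1$ such that $K(t,\rho)=\cO(h^\infty)$, uniformly for $|t|\le L$ and $\rho\in\cK$ with $\dist(\Phi^t\rho,\rho)\ge\sqrt h\Lambda^{C_1}$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:long} to $u=\phi$, starting in the $j$-th chart, and ending in the same chart if $\Phi^t\rho\in T^*V_j$. Up to $\cO(\nu^N\Lambda^{CN})$, we find that $K_j$ is the inner product of two tame packets, whose exponents do not depend on $N$. If $\Phi^t\rho\notin T^*V_j$, their base points are a definite distance apart, and the product is $\cO(h^\infty)$. Otherwise, use \eqref{eq:recenter} and \eqref{eq:overlap} with $|z|\gtrsim\Lambda^{C_1}$.
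\end{proof}

\subsection{Very short times}
For times of order $\sqrt h\Lambda^C$, we can keep the center of the packet fixed. Let $H=H_p(\rho)$.

\begin{prop}\label{prop:short}
There are polynomials $c_k$ of type $k$ in $(\tau,z)$, with $c_0=1$, such that for $\rho\in\cK$, $|\tau|\le\Lambda^C$, tame $u$ and $N\ge1$,
\[U(\sqrt h\tau)W_\rho u=\ee^{-\ii\tau p(\rho)/\sqrt h}\,W_\rho\cT_{\tau H}\sum_{k<N}\nu^kc_k(\tau)^\w u+\cO(\nu^N\Lambda^{CN})_{L^2}.\]
The coefficients of $c_k$ have $\rho$-derivatives of order $l$ of size $\cO(h^{-\beta(l-1)_+})$.
\end{prop}

\begin{proof}
Let $t=\sqrt h\tau$. By Lemma \ref{lem:taylor}, and since $\sqrt h=h^\beta\nu$, the operator $h^{-1/2}(hD_t+P)$ acts on tame profiles as
\[D_\tau+h^{-1/2}p(\rho)+\ell^\w+h^\beta\sum_{j=1}^N\nu^jq_{j-1}^\w,\]
up to $\cO(\nu^N\Lambda^{CN})$. Repeat step \textbf{2} of the previous proof, with $\cT_{\tau H}$ in place of $\cM(t)$ and
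\[c_k(\tau)^\w=-\ii h^\beta\sum_{j=1}^k\int_0^\tau q_{j-1}(\cdot+sH)^\w\,c_{k-j}(s)^\w\,\dd s.\]
The integration raises the degree by one, so $c_k$ has type $k$. By \eqref{eq:symb}, the vector $H$ and the coefficients of the $q_j$ have $\rho$-derivatives of order $l$ of size $\cO(h^{-\beta l})$. The last claim follows, because $c_k$ carries a factor $h^\beta$ for $k\ge1$.
\end{proof}

\section{The short time trace}\label{s:short}

We have $N_{\rm Weyl}=\int g\,\omega\,\dd t$, where $\omega(t)=(2\pi h)^{-d}\theta(t)\int\psi(\rho)K(t,\rho)\,\dd\rho$ depends neither on $f$ nor on $L$.

\begin{prop}\label{prop:moments}
For every $k\ge0$,
\[|t^k\omega(t)|\lesssim h^{k(1-\beta)-d},\qquad\Big|\int t^k\omega(t)\,\dd t\Big|\lesssim h^{1-d+k-\beta(k-1)_+}.\]
\end{prop}

This proves the statements of Theorem \ref{thm} about the Weyl term. Indeed, $g^{(k)}(0)=L^{-k-1}\widehat f^{(k)}(0)$, so Taylor's formula for $g$ at $0$ gives \eqref{eq:weyl} with
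\[\mu_{k,\delta}=\frac{(2\pi h)^{d-1}}{k!}\int t^k\omega(t)\,\dd t.\]
For $k\ge1$ we have $k-\beta(k-1)\ge(k+1)/2$, since $\beta<1/2$.

\begin{proof}
\textbf{1.} With $\rho=(x,\xi)$, and each term computed in its own chart, set
\[G(\tau,\rho)=\psi(\rho)\sum_j\sum_{i<N}\nu^i\big\langle\cT_{\tau H}c_i(\tau)^\w\phi,\ \chi_j(x+\sqrt h\,\cdot)\phi\big\rangle.\]
For $u,v\in\mathcal S$, the function $z\mapsto\langle\cT_zu,v\rangle$ is Schwartz. On $\cK$ we have $|H|\gtrsim1$ and $|\partial_\rho^lH|\lesssim h^{-\beta(l-1)_+}$. Bounds of the last form are stable under products, so the chain rule gives
\begin{equation}\label{eq:G}
|\partial_\tau^a\partial_\rho^lG|\lesssim h^{-\beta(l-1)_+}\langle\tau\rangle^{-n}\qquad\text{for all }a,l,n.
\end{equation}
Define
\[\tilde\omega(t)=(2\pi h)^{-d}\int\ee^{-\ii tp(\rho)/h}G(t/\sqrt h,\rho)\,\dd\rho.\]
Given $n$, we have $|\omega-\tilde\omega|\lesssim h^n\langle t\rangle^{-n}$ if $N$ is large. For $|t|\le\sqrt h\Lambda^{C_1+1}$, this is Proposition \ref{prop:short}. For larger $|t|$ both functions are negligible: $\omega$ by \eqref{eq:t0} and Corollary \ref{cor:off}, and $\tilde\omega$ by \eqref{eq:G}. It is thus enough to estimate $\tilde\omega$.

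\textbf{2.} The vector field $Y=\nabla p/|\nabla p|^2$ satisfies $Yp=1$ and $|\partial^lY|\lesssim h^{-\beta(l-1)_+}$ on $\cK$. Integrating by parts $k$ times along $Y$, and using \eqref{eq:G}, we get
\[t^k\tilde\omega(t)=h^{k-\beta(k-1)_+-d}\int_\cK\ee^{-\ii tp(\rho)/h}G_k(t/\sqrt h,\rho)\,\dd\rho,\]
with $G_k(\cdot,\rho)$ bounded in $\mathcal S(\R)$. This gives the first bound. The integral in $t$ of the last integrand is $\cO(\sqrt h\langle p(\rho)/\sqrt h\rangle^{-2})$. Since $|\dd p|\gtrsim1$, its integral over $\cK$ is $\cO(h)$, which gives the second bound.
\end{proof}

\begin{rem}
In $\mathcal S(\R_\tau)$ we have $G=\psi\sum_j\chi_j(x)\langle\cT_{\tau H}\phi,\phi\rangle+\cO(\sqrt h)$. Taking $p/\sqrt h$ as a variable and using Fourier inversion at $\tau=0$, we see that $\mu_{0,\delta}$ tends to the Liouville measure of $\Sigma_E$ as $h\to0$.
\end{rem}

\section{The long time trace}\label{s:long}

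\subsection{Localization around periodic orbits}
Let $R=\Lambda^{C_2}$, with $C_2$ large. By Corollary \ref{cor:off} and Proposition \ref{prop:orbits}(i), the function $K$ in \eqref{eq:Nosc} is $\cO(h^\infty)$ unless $(t,\rho)$ is within $\sqrt h\Lambda^C$ of a circle $\Gamma_\gamma$. Fix $\gamma$, write $T=T_{\gamma_\delta}$, and consider the term $K_j$. In the $j$-th chart we use the Euclidean tubular coordinates
\begin{equation}\label{eq:tube}
t=T+\sqrt h\tau,\qquad\rho=\gamma_\delta(s)+\sqrt hz,\qquad z\in H^\perp,\qquad|\tau|,|z|\le R.
\end{equation}
Here $H=\dot\gamma_\delta(s)$, and $s$ runs over the times modulo $T^\#_{\gamma_\delta}$ at which $\gamma_\delta(s)\in T^*V_j$. The curve $\gamma_\delta$ has bounded curvature. By Proposition \ref{prop:orbits}(ii), these tubes are therefore embedded and disjoint. On them $\theta=0$, since $|T|>3t_0$, and
\[(2\pi h)^{-d}\,\dd t\,\dd\rho=(2\pi)^{-d}\,\mathcal J\,\dd\tau\,|H|\dd z\,\dd s,\qquad\mathcal J=1-\sqrt h\,\frac{\ddot\gamma_\delta(s)\cdot z}{|H|^2}.\]
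Let $N_\gamma$ be the contribution of the tubes around $\Gamma_\gamma$ to \eqref{eq:Nosc}, summed over $j$.

\begin{prop}\label{prop:orbit}
There are numbers $B_{k,l}=\cO(\Lambda^{C(k+1)})$, independent of $f$ and $L$, such that for every $n\ge1$,
\[N_\gamma=\ee^{\ii S(\gamma_\delta)/h}\sum_{k<n}\nu^{2k}\sum_{l\le2k}B_{k,l}\,g^{(l)}(T)+\cO\big(\nu^{2n}\Lambda^{Cn}\|g\|_{C^{2n}}\big).\]
The first one is
\[B_{0,0}=\big(1+\cO(h^\sigma L)\big)\frac{T^\#_{\gamma_\delta}\,\ee^{-\ii\pi\mathfrak m_\gamma/2}}{|\det(I-P_{\gamma_\delta})|^{1/2}}.\]
\end{prop}

\begin{proof}
\textbf{1. Expansion of the integrand.} Fix $s$. Let $W$, $\ell$ and $F$ be the packet map, the differential of $p$ and the differential of $\Phi^T$ at the point $\gamma_\delta(s)=(x,\xi)$. By \eqref{eq:recenter}, $\phi_\rho$ equals $W\cT_z\phi$ up to a phase, which cancels in $K_j$. The profile $\cT_z\phi$ is tame.

Write $U(t)=U(\sqrt h\tau)U(T)$. Apply Proposition \ref{prop:long} along $\gamma_\delta$, with $\kappa_T=\kappa_0$, and then Proposition \ref{prop:short}. Since $p=0$ on $\gamma_\delta$, we get
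\[K_j=\ee^{\frac\ii hS(\gamma_\delta)}\Big\langle\cT_{\tau H}\Big(\sum_{k<N}\nu^kc_k(\tau)^\w\Big)\cM\Big(\sum_{k<N}\nu^kb_k^\w\Big)\cT_z\phi,\ \chi_j(x+\sqrt h\,\cdot)\cT_z\phi\Big\rangle+\cO(\nu^N\Lambda^{CN}).\]
Multiply by $\mathcal Jg(T+\sqrt h\tau)$, and expand $g$ and $\chi_j$ in powers of $\sqrt h=h^\beta\nu$. Then move all the polynomial operators onto the last $\phi$. By \eqref{eq:egorov}, commuting them with $\cM$, $\cT_{\tau H}$ and $\cT_z$ amounts to linear substitutions in $(\tau,z,y,\eta)$ of norm at most $\Lambda^C$. These preserve types. Hence
\begin{equation}\label{eq:integrand}
\mathcal JgK_j=\ee^{\frac\ii hS(\gamma_\delta)}\sum_{k<N}\nu^k\sum_{l\le k}g^{(l)}(T)\,I_{k,l}(\tau,z)+\cO\big(\nu^N\Lambda^{CN}\|g\|_{C^N}\big),
\end{equation}
where
\[I_{k,l}(\tau,z)=\big\langle\cT_{\tau H}\cM\cT_z\phi,\ \cT_z\,e_{k,l}(\tau,z,\cdot)^\w\phi\big\rangle.\]
The polynomial $e_{k,l}(\tau,z,y,\eta)$ has type $k$, and $e_{0,0}=\chi_j(x)$. The variables $(s,\tau,z)$ range over a set of volume at most $\Lambda^C$, so the error in \eqref{eq:integrand} keeps its form after integration.

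\textbf{2. Removal of the cutoffs.} We claim that, up to $\cO(h^\infty)$, the integral of $I_{k,l}$ over our domain equals the iterated integral
\begin{equation}\label{eq:model}
\int_{H^\perp}\Big(\int_\R I_{k,l}(\tau,z)\,\dd\tau\Big)|H|\,\dd z.
\end{equation}
Conservation of energy gives $\ell\circ F=\ell$. So $\ell^\w$ commutes with $\cM$, and
\[\cT_{\tau H}\cM\cT_z=\ee^{-\ii\tau\ell(z)}\,\cT_{Fz}\cT_{\tau H}\cM.\]
A $\tau$-derivative of $\cT_{\tau H}\cM\phi$ only replaces $\phi$ by $-\ii\ell^\w\phi$. Hence \eqref{eq:overlap} and \eqref{eq:egorov} give, for all $a$ and $n$,
\begin{equation}\label{eq:decay}
\big|\partial_\tau^a\big(\ee^{\ii\tau\ell(z)}I_{k,l}\big)\big|\lesssim\Lambda^{Ck}\langle(\tau,z)\rangle^{3k}\big\langle\Lambda^{-C}(Fz-z+\tau H)\big\rangle^{-n}.
\end{equation}
The exponents here and in \eqref{eq:nondeg} do not depend on $C_2$. Two kinds of regions are therefore negligible.
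\begin{itemize}
\item Where $|\ell(z)|\le2\Lambda$ and $|(\tau,z)|\ge R$, the last bracket in \eqref{eq:decay} is at least $|(\tau,z)|^{1/2}$, by \eqref{eq:nondeg} and for $C_2$ large. The integral of $|I_{k,l}|$ over this region is $\cO(h^\infty)$.
\item Where $|\ell(z)|\ge\Lambda/2$, integration by parts over $\tau\in\R$ gains any power of $|\ell(z)|^{-1}$. By \eqref{eq:decay} and \eqref{eq:nondeg}, the integral of $|\int_\R I_{k,l}\,\dd\tau|$ over these $z$ is $\cO(h^\infty)$.
\end{itemize}
Our domain is defined by $|\tau|,|z|\le R$ and $|p(\rho)|\le\sqrt h\Lambda$. The last condition does not involve $\tau$, and for $|z|\le R$ it reads $|\ell(z)+o(1)|\le\Lambda$. The complement of the domain thus consists of a subset of the first region and of full lines $\R\times\{z\}$ in the second. This proves the claim. It also shows that \eqref{eq:model} is $\cO(\Lambda^{C(k+1)})$.

\textbf{3. Parity and leading term.} The reflection $u(y)\mapsto u(-y)$ fixes $\phi$, commutes with $\cM$ and conjugates $\cT_z$ to $\cT_{-z}$. Hence $I_{k,l}(-\tau,-z)=(-1)^kI_{k,l}(\tau,z)$, and \eqref{eq:model} vanishes for odd $k$. We take $N=2n$, and define $B_{k,l}$ by integrating \eqref{eq:model} for $I_{2k,l}$ against $(2\pi)^{-d}\dd s$ and summing over $j$.

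The integral of $I_{0,0}$ is computed in Proposition \ref{prop:model} below, and $\gamma_\delta$ has index $\mathfrak m_\gamma$ by Proposition \ref{prop:orbits}(iii). The value of $B_{0,0}$ follows, since $\sum_j\int\chi_j(\gamma_\delta(s))\,\dd s=T^\#_{\gamma_\delta}$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm}}
Sum Proposition \ref{prop:orbit} over the at most $\Lambda^C$ orbits with $|T_\gamma|\le L+1$, and set $A_{\gamma,k,l}=h^{-2\beta k}B_{k,l}$. By the choice of $\mathfrak c$,
\[\nu^2\Lambda^C\le h^\sigma\Lambda^C\le h^\varepsilon.\]
Together with \eqref{eq:Nosc}, this gives \eqref{eq:full} and the bounds on its coefficients. Now take $n=1$. By Proposition \ref{prop:orbits}(iii), replacing the period, the primitive period and the determinant of $\gamma_\delta$ by those of $\gamma$ costs $\cO(h^\sigma\Lambda^C\|\widehat f\|_{C^1})$ in total. This gives \eqref{eq:osc}.\qed

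\section{Metaplectic operators}\label{s:meta}

\subsection{Quadratic Hamiltonians}\label{ss:meta}
We recall some classical facts, see \cite[Chapter 4]{Fol89} and \cite[\S3]{CRR99}. A continuous family $q(t)$ of real quadratic forms on $\R^{2d}$ generates a path of symplectic matrices $F(t)$, with $F(0)=I$. The associated \emph{metaplectic operators} solve $(D_t+q(t)^\w)\cM(t)=0$, $\cM(0)=I$. They are unitary, act on $\mathcal S$ and $\mathcal S'$ continuously in $t$, and satisfy
\begin{equation}\label{eq:egorov}
\cM^{-1}a^\w\cM=(a\circ F)^\w,\qquad\cM\cT_z=\cT_{Fz}\cM,\qquad\|\cM u\|_n\lesssim\|F\|^n\|u\|_n.
\end{equation}
We say that $\cM$ quantizes $F$. The metaplectic operators form a group, and every symplectic matrix is quantized by one of them. The second identity in \eqref{eq:egorov} determines a unitary operator up to a phase. Finally, if $g_0(y)=\ee^{-|y|^2/2}$, then
\begin{equation}\label{eq:gauss}
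\cM g_0=\pm\frac{\exp\big(\frac\ii2\,y\cdot(Y+\ii Y')(X+\ii X')^{-1}y\big)}{\det(X+\ii X')^{1/2}},\qquad F=\begin{pmatrix}X&X'\\Y&Y'\end{pmatrix}.
\end{equation}

Integrating \eqref{eq:gauss} gives $(\int\cM g_0)^2=(2\pi)^d/\det(Y'-\ii Y)$. Apply this to $\cM^{-1}$, whose matrix has lower blocks $(-Y^\top,X^\top)$, and take complex conjugates. For the constant function $1\in\mathcal S'$, we obtain
\begin{equation}\label{eq:one}
\langle\cM1,g_0\rangle^2=\frac{(2\pi)^d}{\det(X-\ii Y)}.
\end{equation}

\subsection{Maslov index of a periodic orbit}\label{ss:maslov}
Suppose that the columns of $\binom XY$ form a basis of a Lagrangian subspace of $\R^{2d}$. The number $\det(X-\ii Y)/\det(X+\ii Y)$ has modulus $1$ and does not depend on the basis. The \emph{index} of a loop of Lagrangian subspaces is the degree of this ratio.

Following \cite{CRL90,Rob91}, the Maslov index $\mathfrak m_\gamma$ of a hyperbolic orbit is the index of the loop $\R H_p\oplus E^u$ along $\gamma$. It is read in a symplectic trivialization of $T(T^*M)$ that sends the vertical space to $\{y=0\}$. Two such trivializations differ by a loop in the stabilizer of $\{y=0\}$. This group retracts onto $\mathrm O(d)$, which leaves the ratio unchanged, so the choice does not matter. In \cite{Moy26a} the trivialization comes from the Levi-Civita connection. Ours comes from a moving chart with $\kappa_T=\kappa_0$.

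\subsection{The model integral}
Let $F(t)$ and $\cM(t)$ be as in \S\ref{ss:meta}, and write $F=F(T)$, $\cM=\cM(T)$. Assume that $F$ fixes a vector $H\ne0$ and has only two eigenvalues on the unit circle, counted with multiplicity. Let $E^s$ and $E^u$ be the contracting and expanding spaces of $F^{\operatorname{sgn}T}$, and let $F_\perp$ be the restriction of $F$ to $E^s\oplus E^u$. Let $\mathfrak m$ be the index of the loop $F(t)(\R H\oplus E^u)$, as $t$ runs from $0$ to $T$.

\begin{prop}\label{prop:model}
For every $\phi\in\mathcal S(\R^d)$ with $\|\phi\|_{L^2}=1$,
\[(2\pi)^{-d}\int_{H^\perp}\Big(\int_\R\langle\cT_{\tau H}\cM\cT_z\phi,\cT_z\phi\rangle\,\dd\tau\Big)|H|\,\dd z=\frac{\ee^{-\ii\pi\mathfrak m/2}}{|\det(I-F_\perp)|^{1/2}}.\]
\end{prop}

\begin{proof}
\textbf{1. Normal form.} The spaces $E^u$ and $E^s$ are isotropic and in duality. The symplectic orthogonal of their sum is an invariant plane containing $H$. So there is a symplectic matrix $G$, whose first $d$ columns are $H$ and a basis of $E^u$, such that
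\[G^{-1}FG:(y_1,y',\eta_1,\eta')\mapsto(y_1+b\eta_1,\ Ay',\ \eta_1,\ A^{-\top}\eta').\]
Let $\mathcal G$ quantize $G$. By uniqueness up to a phase, there is $c$ with $|c|=1$ such that
\begin{equation}\label{eq:normal}
\mathcal G^{-1}\cM\mathcal G=c\,\ee^{-\ii bD_1^2/2}\,\mathcal D,\qquad\mathcal Du(y)=|\det A|^{-1/2}u(y_1,A^{-1}y').
\end{equation}
We conjugate by $\mathcal G$, which replaces $\phi$ by another normalized Schwartz function $\varphi$. The operator $\cT_{\tau H}$ becomes translation by $\tau$ in $y_1$. The hyperplane $H^\perp$ becomes a graph over the variables $(\eta_1,z')$, where $z'=(y',\eta')$. The measure $|H|\dd z$ is the contraction of the volume with $H$, so it becomes $\dd\eta_1\dd z'$.

\textbf{2. The amplitude.} For $u,v\in\mathcal S$,
\[\int\langle\ee^{-\ii\tau D_1}u,v\rangle\,\dd\tau=\Big\langle\int u\,\dd y_1,\int v\,\dd y_1\Big\rangle_{L^2(\R^{d-1})},\]
and $\ee^{-\ii bD_1^2/2}$ does not change $\int u\,\dd y_1$. So the inner integral of the proposition equals
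\[c\,\langle\mathcal D\cT_{z'}\varphi_{\eta_1},\cT_{z'}\varphi_{\eta_1}\rangle,\qquad\varphi_{\eta_1}=\int\ee^{\ii\eta_1y_1}\varphi(y_1,\cdot)\,\dd y_1.\]
This decays rapidly in $(\eta_1,z')$, by \eqref{eq:overlap} and because $1$ is not an eigenvalue of $A$. Explicitly, it is
\[c\,|\det A|^{-1/2}\int\ee^{\ii\eta'\cdot(A^{-1}-I)v}\,\varphi_{\eta_1}(A^{-1}v-y')\,\overline{\varphi_{\eta_1}(v-y')}\,\dd v.\]
By Fourier inversion, as in the fixed point formula of \cite{AB67}, its integral in $\eta'$ is
\[\frac{(2\pi)^{d-1}c\,|\varphi_{\eta_1}(-y')|^2}{|\det A|^{1/2}\,|\det(I-A^{-1})|}.\]
The denominator equals $|\det(I-F_\perp)|^{1/2}$. By Plancherel's formula, $\iint|\varphi_{\eta_1}|^2\,\dd y'\dd\eta_1=2\pi$. The left side of the proposition is therefore $c\,|\det(I-F_\perp)|^{-1/2}$.

\textbf{3. The phase.} By \eqref{eq:normal}, $\mathcal G1$ is an eigenvector of $\cM$ in $\mathcal S'$, with eigenvalue $c\,|\det A|^{-1/2}$. So the continuous function $\lambda(t)=\langle\cM(t)\mathcal G1,g_0\rangle$ satisfies $\lambda(T)=c\,|\det A|^{-1/2}\lambda(0)$.

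Let $\binom{X_t}{Y_t}$ be the first $d$ columns of $F(t)G$. They form a basis of $F(t)(\R H\oplus E^u)$. By \eqref{eq:one}, $\lambda(t)^2=(2\pi)^d/\det(X_t-\ii Y_t)$. By the definition of the index, the argument of this determinant changes by $\pi\mathfrak m$ between $0$ and $T$. The argument of $\lambda$ thus changes by $-\pi\mathfrak m/2$, and $c=\ee^{-\ii\pi\mathfrak m/2}$.
\end{proof}

\appendix

\section{Semiclassical analysis on manifolds}\label{app}

We state the general facts used above. They can be found in \cite[Chapters 4, 8, 9 and 14]{Zwo12}. See also \cite[\S3]{DyGu14} for the classes with $0<\beta<1/2$ on manifolds, and the appendix of \cite{SZ02} for the Weyl calculus on half-densities.

A symbol belongs to $S^m_\beta$ if $|\partial_x^a\partial_\xi^bq|\lesssim h^{-\beta(|a|+|b|)}\langle\xi\rangle^{m-|b|}$ in charts, and $S^m=S^m_0$. The quantization is $\Op_h^M(q)=\sum_i\psi_i\Op_h^\w(\psi_i'q)\psi_i$. Here $\sum\psi_i^2=1$, the cutoff $\psi_i'$ equals $1$ near $\supp\psi_i$, and each term is the semiclassical Weyl quantization in a volume preserving chart.

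\subsection*{Changes of chart}
For $q\in S^m_\beta$, the operator $\Op^M_h(q)$ is pseudolocal: its kernel is $\cO(h^\infty)$ in $C^\infty$ away from the diagonal. Acting on half-densities in any chart, it has a local Weyl symbol in $q+h^{1-2\beta}S^m_\beta$, which is real if $q$ is real. For $q\in S^m$, the local symbol lies in $q+h^2S^m$. These statements are uniform over bounded families of charts. Local symbols are extended to $T^*\R^d$ by a cutoff in $x$.

We apply this separately to $p_0\in S^m$, to $p-p_0\in h^\alpha S^m_\beta$ and to $r_\delta\in h^{2-2\beta}S^m_\beta$. Since $\alpha\le1$, the local Weyl symbol of $P$ is
\begin{equation}\label{eq:chart}
p+hr,\qquad r\in h^{\sigma}S^m_\beta.
\end{equation}

\subsection*{Continuity}
Let $k$ be a nonnegative integer. If $a$ and all its derivatives are $\cO(\langle z\rangle^k)$ on $\R^{2d}$, then
\begin{equation}\label{eq:CV}
\|a^\w u\|_n\lesssim\|u\|_{n+k}.
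\end{equation}
This is the weighted form of the Calder\'on--Vaillancourt theorem.

\subsection*{Ellipticity}
For small $h$, the symbol of $P$ has modulus $\gtrsim\langle\xi\rangle^m$ outside a fixed compact set. Hence $P$ is self-adjoint with discrete spectrum, and Schwartz functions of $P$ are trace class. For each $n$, the elliptic parametrix construction gives
\begin{equation}\label{eq:param}
I=P^nQ+B.
\end{equation}
Here $Q$ is uniformly bounded from the semiclassical Sobolev space $H_h^{-mn}$ to $L^2$. The operator $B$ has a symbol in $S^0_\beta$ supported in a fixed compact set, up to an operator with kernel $\cO(h^\infty)$ in $C^\infty$.

\begin{thebibliography}{Moy26b}

\bibitem[AB67]{AB67} M. F. Atiyah and R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes I}, Ann. of Math. \textbf{86} (1967), 374--407.

\bibitem[Ber85]{Ber85} M. V. Berry, \emph{Semiclassical theory of spectral rigidity}, Proc. Roy. Soc. London A \textbf{400} (1985), 229--251.

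\bibitem[BGS84]{BGS84} O. Bohigas, M.-J. Giannoni and C. Schmit, \emph{Characterization of chaotic quantum spectra and universality of level fluctuation laws}, Phys. Rev. Lett. \textbf{52} (1984), 1--4.

\bibitem[Cha74]{Cha74} J. Chazarain, \emph{Formule de Poisson pour les vari\'et\'es riemanniennes}, Invent. Math. \textbf{24} (1974), 65--82.

\bibitem[CdV73]{CdV73} Y. Colin de Verdi\`ere, \emph{Spectre du laplacien et longueurs des g\'eod\'esiques p\'eriodiques II}, Compositio Math. \textbf{27} (1973), 159--184.

\bibitem[CRR99]{CRR99} M. Combescure, J. Ralston and D. Robert, \emph{A proof of the Gutzwiller semiclassical trace formula using coherent states decomposition}, Comm. Math. Phys. \textbf{202} (1999), 463--480.

\bibitem[CR97]{CR97} M. Combescure and D. Robert, \emph{Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow}, Asymptot. Anal. \textbf{14} (1997), 377--404.

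\bibitem[CRL90]{CRL90} S. C. Creagh, J. M. Robbins and R. G. Littlejohn, \emph{Geometrical properties of Maslov indices in the semiclassical trace formula for the density of states}, Phys. Rev. A \textbf{42} (1990), 1907--1922.

\bibitem[DG75]{DG75} J. J. Duistermaat and V. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. \textbf{29} (1975), 39--79.

\bibitem[DyGu14]{DyGu14} S. Dyatlov and C. Guillarmou, \emph{Microlocal limits of plane waves and Eisenstein functions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 371--448.

\bibitem[Fau07]{Fau07} F. Faure, \emph{Semi-classical formula beyond the Ehrenfest time in quantum chaos. (I) Trace formula}, Ann. Inst. Fourier \textbf{57} (2007), 2525--2599.

\bibitem[Fol89]{Fol89} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem[Gut71]{Gut71} M. C. Gutzwiller, \emph{Periodic orbits and classical quantization conditions}, J. Math. Phys. \textbf{12} (1971), 343--358.

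\bibitem[Hag80]{Hag80} G. A. Hagedorn, \emph{Semiclassical quantum mechanics I. The $\hbar\to0$ limit for coherent states}, Comm. Math. Phys. \textbf{71} (1980), 77--93.

\bibitem[JPT07]{JPT07} D. Jakobson, I. Polterovich and J. A. Toth, \emph{A lower bound for the remainder in Weyl's law on negatively curved surfaces}, Int. Math. Res. Not. (2007).

\bibitem[KH95]{KH95} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[MW01]{MW01} B. Mehlig and M. Wilkinson, \emph{Semiclassical trace formulae using coherent states}, Ann. Phys. (Leipzig) \textbf{10} (2001), 541--559.

\bibitem[Mei92]{Mei92} E. Meinrenken, \emph{Semiclassical principal symbols and Gutzwiller's trace formula}, Rep. Math. Phys. \textbf{31} (1992), 279--295.

\bibitem[Moy26a]{Moy26a} J. Moy, \emph{A long time Gutzwiller trace formula for perturbations of Schr\"odinger operators near Anosov energy levels}, arXiv:2610.09046.

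\bibitem[Moy26b]{Moy26b} J. Moy, \emph{Smooth spectral statistics of random perturbations of Schr\"odinger operators near Anosov energy levels}, arXiv:2610.09869.

\bibitem[PU96]{PU96} T. Paul and A. Uribe, \emph{On the pointwise behavior of semi-classical measures}, Comm. Math. Phys. \textbf{175} (1996), 229--258.

\bibitem[Rob91]{Rob91} J. M. Robbins, \emph{Maslov indices in the Gutzwiller trace formula}, Nonlinearity \textbf{4} (1991), 343--363.

\bibitem[Sch19]{Sch19} E. Schenck, \emph{Resonances near the real axis for manifolds with hyperbolic trapped sets}, Amer. J. Math. \textbf{141} (2019).

\bibitem[SZ02]{SZ02} J. Sj\"ostrand and M. Zworski, \emph{Quantum monodromy and semi-classical trace formulae}, J. Math. Pures Appl. \textbf{81} (2002), 1--33.

\bibitem[Zel98]{Zel98} S. Zelditch, \emph{Wave invariants for non-degenerate closed geodesics}, Geom. Funct. Anal. \textbf{8} (1998), 179--217.

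\bibitem[Zwo12]{Zwo12} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics \textbf{138}, American Mathematical Society, 2012.

\end{thebibliography}
\end{document}
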